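\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{An elementary proof of the sharp Trudinger--Moser inequality involving the $L^n$ norm in $\R^n$ and of its attainment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\ge2$, let $\alpha_n$ be Moser's constant and let $\Phi(t)=\sum_{j\ge n-1}t^j/j!$. A theorem of Lu and Zhu says that
\[
\sup_{\|u\|_{W^{1,n}(\R^n)}=1}\int_{\R^n}\Phi\Big(\alpha_n|u|^{\frac n{n-1}}\big(1+\alpha\|u\|_n^n\big)^{\frac1{n-1}}\Big)dx
\]
is finite for $0\le\alpha<1$, infinite for $\alpha\ge1$, and attained for small $\alpha$. We prove all three statements by symmetrization and one-variable calculus, without assuming any Trudinger--Moser inequality. Finiteness comes from the triangle inequality in $L^2(0,\infty)$. Concentration is excluded by cutting out the middle of a concentrated function, which increases the functional. No Euler--Lagrange equation, blow-up analysis, Green function or Carleson--Chang bound is needed.
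\end{abstract}

\section{Introduction}

Let $n\ge2$ and let $\Omega\subset\R^n$ be a bounded domain. Functions in $W_0^{1,n}(\Omega)$ may be unbounded, but they are exponentially integrable. The inequality of Trudinger \cite{T}, in the sharp form due to Moser \cite{M}, reads
\begin{equation}\label{moser}
\sup_{u\in W_0^{1,n}(\Omega),\ \|\nabla u\|_n\le1}\int_\Omega e^{\alpha_n|u|^{\frac n{n-1}}}dx<\infty,
\qquad \alpha_n=n\omega_{n-1}^{\frac1{n-1}},
\end{equation}
where $\omega_{n-1}$ is the area of the unit sphere. For $n=2$, Adimurthi and Druet \cite{AD} found that the exponent can be enlarged by a factor depending on $\|u\|_2$.

\medskip

On the entire space one uses the norm $\|u\|_{W^{1,n}}^n=\|\nabla u\|_n^n+\|u\|_n^n$ and the function $\Phi(t)=e^t-\sum_{j=0}^{n-2}t^j/j!$. For $\alpha\ge0$ put
\[
S(\alpha)=\sup_{\|u\|_{W^{1,n}(\R^n)}=1}\int_{\R^n}\Phi\Big(\alpha_n|u|^{\frac n{n-1}}\big(1+\alpha\|u\|_n^n\big)^{\frac1{n-1}}\Big)dx .
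\]
Ruf \cite{R} and Li and Ruf \cite{LR} showed that $S(0)$ is finite and attained; see also Ishiwata \cite{I}. Do \'O and de Souza \cite{OS} treated $0<\alpha<1$ with the first term of $\Phi$ removed. The next two theorems are the main results of Lu and Zhu \cite{LZ}, obtained independently by Nguyen \cite{N}. We state the first with the explicit bounds that our proof gives.

\begin{theorem}\label{ineq}
If $0\le\alpha<1$, then
\[
S(\alpha)\le\frac{e\,(16n+1)\,\alpha_n^{n-1}}{1-\alpha}<\infty .
\]
Moreover, $S(\alpha)\ge\dfrac{\alpha_n^{n-1}}{e\,n!\,(1-\alpha)}$ for these $\alpha$, and $S(\alpha)=\infty$ for all $\alpha\ge1$.
\end{theorem}

The shortest earlier route to finiteness that we know has three stages. Nguyen \cite{N} reduces it by scaling to the case $\alpha=0$. The truncation method of Lam and Lu \cite{LL,LLZ} reduces that case to \eqref{moser}. Then \eqref{moser} has to be proved. We keep Nguyen's scaling and replace the other two stages by the short Lemma \ref{key}.

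\begin{theorem}\label{attain}
There is $\alpha_*=\alpha_*(n)>0$ such that, for $0\le\alpha<\alpha_*$, the supremum $S(\alpha)$ is attained by some $u$ with $\|u\|_{W^{1,n}(\R^n)}=1$.
\end{theorem}

Existence proofs of this kind go back to Carleson and Chang \cite{CC}, who computed the largest value that concentrating sequences can reach on a ball and then found a function exceeding it. The recent treatments of bounded domains in \cite{LS,O} also compare the supremum with this explicit level. In \cite{LR,LZ,N} the corresponding level is found by blow-up analysis of an $n$-Laplace equation together with the theorem of \cite{CC}. It is then exceeded by gluing a bubble to a Green function. Our proof never computes the level.

\medskip

Here are the ideas of the proofs and their sources. As in \cite{M}, the problem is first rewritten for nondecreasing functions $w(t)$ on the line.

\medskip

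1. Sharpness comes from rescaled Moser functions, as in \cite{LZ,N}. We test only with $\alpha<1$, so the endpoint needs no separate expansion.

\medskip

2. For finiteness we bound the measure of the sublevel sets of $F(t)=t-w(t)^{n/(n-1)}$, as Adams does in \cite{A}. If $F(t)$ is small, then $w$ is almost linear up to $t$; this observation is Moser's. The closest form of it that we know is in Li and Sun \cite[Section 2.2]{LS}. They apply a stability estimate for H\"older's inequality at two points, and reach \eqref{moser} from there by duality and transport. We measure the deviation of $(w')^{n/2}$ in $L^2$. The resulting two-point inequality is linear in $F$ and can be integrated directly.

\medskip

3. The main new step is Proposition \ref{gap}. A concentrated $w$ has a long, almost linear stretch. We delete all of it except a piece of length $R$ at each end, and renormalize. This gains at least $c/R$ and loses an amount exponentially small in $R$, so $w$ was not nearly maximal. Vanishing is excluded by Ishiwata's argument \cite{I}, and the final rescaling of the limit is that of \cite{LR}.

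\medskip

Section 2 contains the reduction to the line and the second part of Theorem \ref{ineq}. The first part is proved in Section 3. Sections 4 and 5 are needed only for Theorem \ref{attain}. The letters $c$ and $C$ stand for positive constants depending only on $n$.

\section{The test function argument}

We first fix the notation used in all the proofs. Let
\[
p=\frac n{n-1},\qquad d\mu=e^{1-t}dt\quad\text{on }\R .
\]
Let $\W$ be the set of nondecreasing, locally absolutely continuous functions $w:\R\to[0,\infty)$ for which
\[
D(w)=\int_\R (w')^n\,dt\qquad\text{and}\qquad M(w)=\int_\R w^n\,d\mu
\]
are finite. Put $\B=\{w\in\W: D(w)+M(w)\le1\}$ and
\[
I(w)=\int_\R\Phi(w^p)\,d\mu,\qquad
J_\alpha(w)=I\big((1+\alpha M(w))^{1/n}w\big),\qquad
\Sigma_\alpha=\sup_{\B}J_\alpha .
\]

We use the P\'olya--Szeg\H{o} inequality (see \cite{BZ}): for $u\in W^{1,n}(\R^n)$, the symmetric decreasing rearrangement $u^*$, which is equimeasurable with $|u|$, lies in $W^{1,n}(\R^n)$ and satisfies $\|\nabla u^*\|_n\le\|\nabla u\|_n$. The functional increases when $u$ is multiplied by a constant larger than $1$. So $S(\alpha)$ is also the supremum over nonnegative, radially nonincreasing $u$ with $\|u\|_{W^{1,n}}\le1$. These $u$ correspond exactly to the $w\in\B$ under the substitution
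\[
|x|=ne^{(1-t)/n},\qquad w(t)=\alpha_n^{1/p}u(x),
\]
which turns $dx$ into $\alpha_n^{n-1}d\mu$ and gives $\|\nabla u\|_n^n=D(w)$ and $\|u\|_n^n=M(w)$. Thus
\begin{equation}\label{red}
S(\alpha)=\alpha_n^{n-1}\Sigma_\alpha .
\end{equation}

Dilations of $u$ become translations of $w$: \emph{replacing $w$ by $w(\cdot+\tau)$ leaves $D$ unchanged and multiplies the $\mu$-integral of any function of $w$ by $e^\tau$.} Also, monotonicity and H\"older's inequality give, for $w\in\W$ and $s<t$,
\begin{gather}
w(t)^n\le M(w)\,e^{t-1},\label{radial}\\
w(t)-w(s)\le(t-s)^{1/p}\Big(\int_s^t(w')^n\Big)^{1/n}.\label{holder}
\end{gather}

\begin{proof}[Proof of the second part of Theorem \ref{ineq}]
Let $0\le\alpha<1$, let $a$ be large, and put
\[
h(t)=a^{-1/n}\min\{\max\{t,0\},a\},\qquad b=\frac1{(1-\alpha)a}.
\]
Then $D(h)=1$, $M(h)\le e\,n!/a$, and $h^p=a$ on $[a,\infty)$. Choose $\tau$ so that $w=(1-b)^{1/n}h(\cdot+\tau)$ has $M(w)=b$. Then $w\in\B$ and $e^\tau\ge ab/(e\,n!)$. With $q=(1-b)(1+\alpha b)=1-1/a-\alpha b^2$ we have $q^{p/n}\ge q$, and so
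\[
\Sigma_\alpha\ge J_\alpha(w)=e^\tau I(q^{1/n}h)\ge\frac{e^{-a}\,\Phi(qa)}{n!\,(1-\alpha)} .
\]
Since $qa=a-1+o(1)$ as $a\to\infty$, we get $\Sigma_\alpha\ge 1/(e\,n!\,(1-\alpha))$. As $\Sigma_\alpha$ is nondecreasing in $\alpha$, it is infinite for $\alpha\ge1$. Now apply \eqref{red}.
\end{proof}

\section{The bound for the critical functional}

Let $w\in\B$ and put $F(t)=t-w(t)^p$ for $t\ge1$. We work with two kinds of unit vectors in $L^2(0,\infty)$. The first is $\chi_t=t^{-1/2}\mathbf 1_{(0,t)}$. The second is the function $f\ge0$ that equals $(w')^{n/2}$ on $(1,\infty)$ and is constant on $(0,1)$, with the constant chosen so that $\|f\|_2=1$.

\begin{lemma}\label{key}
For all $t\ge1$,
\begin{equation}\label{near}
t\,\|f-\chi_t\|_2^2\le nF(t).
\end{equation}
Consequently $F\ge0$, and for $1\le s<t$ and $\beta>0$,
\begin{gather}
\min\{s,\,t-s\}\le4n\big(F(s)+F(t)\big),\label{two}\\
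\int_1^\infty e^{-\beta F}dt\le\frac{16n}\beta.\label{int}
\end{gather}
\end{lemma}

\begin{proof}
On $(0,1)$ we have $f^2\ge1-D(w)\ge M(w)\ge w(1)^n$ by \eqref{radial}. Put $\gamma=\langle f,\chi_t\rangle\in[0,1]$. H\"older's inequality gives
\[
w(t)\le\int_0^tf^{2/n}\le t^{1-2/n}\Big(\int_0^tf\Big)^{2/n}=t^{1/p}\gamma^{2/n}.
\]
Hence $F(t)/t\ge1-\gamma^{2/n}\ge\frac2n(1-\gamma)=\frac1n\|f-\chi_t\|_2^2$, which is \eqref{near}.

On $(s,t)$ the function $\chi_t-\chi_s$ equals $t^{-1/2}$. So the triangle inequality gives
\[
\frac{t-s}t\le\|\chi_t-\chi_s\|_2^2\le2\|f-\chi_s\|_2^2+2\|f-\chi_t\|_2^2\le\frac{2n}s\big(F(s)+F(t)\big).
\]
This implies \eqref{two}, because one of $s$ and $t-s$ is at least $t/2$.

By \eqref{two}, any two points of $\{F\le\lambda\}$ that lie beyond $8n\lambda$ are within $8n\lambda$ of each other. Thus $|\{F\le\lambda\}|\le16n\lambda$. Integrating this against $\beta e^{-\beta\lambda}d\lambda$ over $(0,\infty)$ gives \eqref{int}.
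\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{ineq}]
Let $0\ne w\in\B$, $b=M(w)$ and $t_0=1-\log b\ge1$. For $t\le t_0$ we have $w\le1$ by \eqref{radial}, and hence $\Phi(w^p)\le e\,w^n$. Therefore
\begin{equation}\label{split}
I(w)\le e\,M(w)+e\int_{t_0}^\infty e^{-F}dt ,
\end{equation}
and \eqref{int} gives $\Sigma_0\le e\,(16n+1)$.

For $0\le\alpha<1$ we follow \cite{N} and put
\[
\tilde w(t)=(1+\alpha b)^{1/n}\,w\big(t+\log(1-\alpha)\big).
\]
Then $D(\tilde w)\le(1+\alpha b)(1-b)$ and $M(\tilde w)=(1+\alpha b)(1-\alpha)b$, so that $D(\tilde w)+M(\tilde w)\le1-\alpha^2b^2$. Thus
\begin{equation}\label{tilde}
\tilde w\in\B,\qquad M(\tilde w)\le M(w),\qquad J_\alpha(w)=\frac{I(\tilde w)}{1-\alpha}.
\end{equation}
Hence $\Sigma_\alpha\le\Sigma_0/(1-\alpha)$. By \eqref{red}, Theorem \ref{ineq} is proved.
\end{proof}

\section{Analysis of concentration}

We now know that $0<\Sigma_0<\infty$. A nonzero $v\in\W$ with $D(v)<1$ can be translated so that $D+M=1$. This gives the scale-invariant inequality (compare \cite{LLZ})
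\begin{equation}\label{scale}
I(v)\le\Sigma_0\,\frac{M(v)}{1-D(v)} .
\end{equation}
We use it to show that functions with small $L^n$ norm stay a fixed distance below the supremum.

\begin{proposition}\label{gap}
There is $\eta=\eta(n)\in(0,1)$ such that $I(w)\le\Sigma_0-\eta$ for every $w\in\B$ with $M(w)\le\eta$.
\end{proposition}

\begin{proof}
Fix $K=K(n)>0$ with $32n\,e^{1-K/2}<\Sigma_0/4$. Let $R\ge nK+3$, to be chosen at the end, and put $\varepsilon=e^{-R/(8n)}$. The constants $c,C$ will not depend on $R$. Consider $w\in\B$ with
\[
I(w)\ge\frac{\Sigma_0}2,\qquad M(w)\le\min\Big\{\frac{\Sigma_0}{4e},\,e^{-12R}\Big\},
\]
and let $F$, $f$ and $t_0$ be as in Section 3. If $F>K$ on $[t_0,\infty)$, then \eqref{split}, and \eqref{int} with $\beta=\frac12$, would give $I(w)\le\Sigma_0/4+32n\,e^{1-K/2}<\Sigma_0/2$. So there is a point
\[
a\ge t_0>12R\qquad\text{with}\qquad F(a)\le K .
\]

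\emph{Step 1. Cutting out $(R,a-R)$.} Put $\ell=a-2R$ and
\[
\theta=1-\int_R^{a-R}(w')^n\ \ge M(w)>0 .
\]
Outside $(R,a-R)$, the integral of $f^2$ is $\theta$ and the integral of $\chi_a^2$ is $2R/a$. So \eqref{near} gives
\begin{equation}\label{theta}
\theta\le\frac{4R}a+\frac{2nK}a\le\frac{6R}a\le\frac12 .
\end{equation}
Define $v\in\W$ by
\[
\theta^{1/n}v(t)=
\begin{cases}
w(t),&t\le R,\\
w(t+\ell)-w(a-R)+w(R),&t\ge R,
\end{cases}
\]
and put $m=\int_{-\infty}^Rv^n\,d\mu$. Since $\theta D(v)=D(w)-(1-\theta)$, we have
\begin{equation}\label{Dv}
1-D(v)=\frac{1-D(w)}\theta\ge\frac{M(w)}\theta\ge m .
\end{equation}

\emph{Step 2. The function $v$ is almost admissible.} By \eqref{holder}, $F(a)\le K$ and the mean value theorem,
\[
w(K+2)\ge(a-K)^{1/p}-(a-K-2)^{1/p}\ge\frac2p\,a^{-1/n}\ge a^{-1/n}.
\]
Together with \eqref{theta}, this yields
\begin{equation}\label{mass}
m\ge\frac{\mu([K+2,K+3])}{a\theta}\ge\frac cR .
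\end{equation}
By \eqref{Dv}, $D(v)<1$ and $v(1)^n\mu([1,3])\le m\le1$. Hence $v(1)\le2$, and \eqref{holder} gives $v(t)\le3t$ for $t\ge1$. Both $v^n$ and $e^{v^p}-\Phi(v^p)$ are therefore at most $Ct^n$ for $t\ge1$, so
\begin{equation}\label{tail}
\int_R^\infty v^n\,d\mu\le C\varepsilon,\qquad
\int_R^\infty\big(e^{v^p}-\Phi(v^p)\big)d\mu\le C\varepsilon .
\end{equation}
Inserting \eqref{Dv}--\eqref{tail} into \eqref{scale}, we obtain
\begin{equation}\label{upper}
I(v)\le\Sigma_0\,\frac{m+C\varepsilon}m\le\Sigma_0+CR\varepsilon .
\end{equation}

\emph{Step 3. Comparison of $w$ with $v$.} We split $I(w)$ at $R$ and $a-R$.

For $t\le R$ we have $w^p=\theta^{1/(n-1)}v^p$, so the power series of $\Phi$ gives $\Phi(w^p)\le\theta\,\Phi(v^p)\le\frac12\Phi(v^p)$. Since $\Phi(v^p)\ge v^n/(n-1)!$, it follows from \eqref{mass} that
\[
\int_{-\infty}^R\Phi(w^p)\,d\mu\le\int_{-\infty}^R\Phi(v^p)\,d\mu-\frac cR .
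\]

For $R\le t\le a-R$, inequality \eqref{two} at the points $t$ and $a$ gives $F(t)\ge R/(4n)-K$. By \eqref{int},
\[
\int_R^{a-R}\Phi(w^p)\,d\mu\le e^{1+K/2}\,\varepsilon\int_1^\infty e^{-F/2}dt\le C\varepsilon .
\]

For $t\ge R$, we use \eqref{holder} on $(R,a-R)$ and then H\"older's inequality in $\R^2$:
\[
w(t+\ell)\le\theta^{1/n}v(t)+(1-\theta)^{1/n}\ell^{1/p}\le\big(v(t)^p+\ell\big)^{1/p}.
\]
That is, $w(t+\ell)^p-(t+\ell)\le v(t)^p-t$. With \eqref{tail} this gives
\[
\int_{a-R}^\infty\Phi(w^p)\,d\mu\le\int_R^\infty e^{v^p}d\mu\le\int_R^\infty\Phi(v^p)\,d\mu+C\varepsilon .
\]

Adding the three estimates and using \eqref{upper}, we find
\[
I(w)\le I(v)-\frac cR+C\varepsilon\le\Sigma_0-\frac cR+CR\,e^{-R/(8n)} .
\]
Fix $R=R(n)$ so large that the right side is at most $\Sigma_0-c/(2R)$. The proposition then holds with $\eta=\min\{c/(2R),\,\Sigma_0/(4e),\,e^{-12R}\}$; when $I(w)<\Sigma_0/2$ its conclusion is trivial.
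\end{proof}

\section{Existence of an extremal function}

It remains to keep a maximizing sequence from spreading out. The argument for this is Ishiwata's \cite{I}. For $n=2$ the test function below is a dilate of $(1+|x|^2)^{-2}$, which is also used in \cite{GL}.

\begin{lemma}\label{vanish}
$\Sigma_0>1/(n-1)!$.
\end{lemma}

\begin{proof}
Let $\phi(t)=(1+e^{1-t})^{-2}$, which belongs to $\W$. For $0<\delta<1$, let $w\in\B$ be the translate of $(\delta/D(\phi))^{1/n}\phi$ with $M(w)=1-\delta$. The first two terms of $\Phi$ give
\[
(n-1)!\,I(w)\ge(1-\delta)\big(1+\kappa\,\delta^{\frac1{n-1}}\big),
\qquad
\kappa=\frac{\int\phi^{np}\,d\mu}{n\,D(\phi)^{\frac1{n-1}}M(\phi)}>0 .
\]
If $n\ge3$, the right side exceeds $1$ for small $\delta$. If $n=2$, the substitution $r=e^{1-t}$ gives
\[
M(\phi)=\frac13,\qquad\int\phi^4\,d\mu=\frac17,\qquad D(\phi)=\int_0^\infty\frac{4r\,dr}{(1+r)^6}=\frac15 .
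\]
So $\kappa=15/14>1$, and the same conclusion holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{attain}]
Let $\eta$ be as in Proposition \ref{gap}. By Lemma \ref{vanish}, there is $\alpha_*\in(0,1)$ such that for $0\le\alpha<\alpha_*$,
\begin{equation}\label{small}
\max\Big\{\frac{\Sigma_0-\eta}{1-\alpha},\ \frac{1+\alpha}{(n-1)!}\Big\}<\Sigma_0\le\Sigma_\alpha .
\end{equation}
Fix such an $\alpha$. Take $w_k\in\B$ with $J_\alpha(w_k)\to\Sigma_\alpha$, and put $b_k=M(w_k)$. If $b_k\le\eta$, then $J_\alpha(w_k)\le(\Sigma_0-\eta)/(1-\alpha)$ by \eqref{tilde} and Proposition \ref{gap}. So we may assume that $b_k>\eta$ for all $k$.

By \eqref{radial}, \eqref{holder} and the Arzel\`a--Ascoli theorem, we may pass to a subsequence such that $b_k\to b$, $w_k\to w$ locally uniformly, and $w_k'\rightharpoonup w'$ in $L^n(\R)$. Then $w\in\W$, $D(w)\le1-b$ and $M(w)\le b$.

Put $\Psi(s)=\Phi(s)-s^{n-1}/(n-1)!$ and $v_k=(1+\alpha b_k)^{1/n}w_k$. We have $M(v_k)\le2$ and
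\[
D(v_k)\le(1+\alpha b_k)(1-b_k)\le1-(1-\alpha)\eta=:\rho^n<1 .
\]
Hence \eqref{radial} and \eqref{holder} give
\[
\Psi(v_k^p)\le Cv_k^{np}\le Ce^{pt}\quad(t\le1),\qquad
\Psi(v_k^p)\le e^{(2+\rho t^{1/p})^p}\quad(t\ge1).
\]
These bounds are $\mu$-integrable because $p>1$ and $\rho<1$. By dominated convergence,
\begin{equation}\label{limit}
\Sigma_\alpha=\frac{(1+\alpha b)\,b}{(n-1)!}+\int_\R\Psi\big((1+\alpha b)^{\frac1{n-1}}w^p\big)\,d\mu .
\end{equation}

By \eqref{small}, the first term on the right is less than $\Sigma_\alpha$, so $w\ne0$. Let $w_*=w(\cdot+\tau)$, where $e^\tau=b/M(w)\ge1$. Then $M(w_*)=b$ and $w_*\in\B$. Moreover, $J_\alpha(w_*)$ is the right side of \eqref{limit} with the integral multiplied by $e^\tau$. Thus $J_\alpha(w_*)\ge\Sigma_\alpha$, and $w_*$ is a maximizer.

Finally, $D(w_*)+M(w_*)=1$, since otherwise a multiple of $w_*$ in $\B$ would give a larger value. The radial function $u$ corresponding to $w_*$ therefore has $\|u\|_{W^{1,n}(\R^n)}=1$ and attains $S(\alpha)$.
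\end{proof}

\end{document}
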